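\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct proof of the density of traces\\
for the conjugate Beltrami equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\medskip

\noindent{\small{\bf Abstract.}
Baratchart, Leblond, Rigat and Russ proved that traces of Hardy solutions to
$\db f=\nu\,\overline{\partial f}$ are dense in $L^p(I)$ for every measurable
subset $I$ of the circle whose complement has positive measure. We give a
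short proof which constructs the approximants, using only the Cauchy kernel,
H\"older's inequality, a geometric series and the classical Fatou theorem.
The approximants are bounded, and they converge in $L^\infty(I)$ when the
data are continuous. The argument also covers coefficients in $W^{1,r}$,
$r>2$, and finitely connected Dini-smooth domains.}

\section{Background and motivation}

A function in a Hardy space of the disk is determined by its values on any
boundary set $I$ of positive measure. Yet, if $I$ is not of full measure,
these values can be brought as close as one likes to any element of $L^p(I)$.
This density property is the starting point for extremal problems with
partial boundary data \cite{BL}. To treat such problems for the conductivity
equation $\operatorname{div}(\sigma\nabla u)=0$, Baratchart, Leblond, Rigat
and Russ \cite{BLRR} introduced Hardy spaces $H^p_\nu$ of solutions to
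\begin{equation}\label{CB}
\db f=\nu\,\overline{\partial f},\qquad \nu=\frac{1-\sigma}{1+\sigma}.
\end{equation}
Their paper leads up to the theorem that density persists in $H^p_\nu$, for
Lipschitz $\nu$ and $1<p<\infty$ \cite[Thm 4.5.2.1]{BLRR}. Baratchart, Fischer
and Leblond later obtained a version for $\nu\in W^{1,r}$, $r>2$, on finitely
connected domains, in which $I$ is a subset of non-full measure of a single
boundary component \cite[Thm 6]{BFL}.

The proof in \cite{BLRR} is by duality, and it draws on most of that paper.
The similarity principle and the Fredholm alternative are used to solve the
Dirichlet problem in $H^p_\nu$, which provides a conjugation operator on
$L^p$. Second order elliptic regularity then shows that this operator acts on
$W^{1,p}$, and serves to compute its adjoint. Next, an analysis involving the
Beurling transform, $BMOA$ and inner-outer factorization yields a Hardy
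condition for the gradient of a solution with $W^{1,p}$ boundary data.
Boundary uniqueness, applied to this gradient, finally shows that an
annihilating functional is zero.

We show here that the density theorem needs none of these steps. Start from a
polynomial $\varphi$ in $z,\bar z$, and correct it so as to get a solution $f$
of \eqref{CB}. For each holomorphic $h$ which is bounded and bounded away from
zero, a geometric series does this with the estimate
\[
|h|\,|f-\varphi|\leq
C\,\bigl\|h\,(\db\varphi-\nu\,\overline{\partial\varphi})\bigr\|_{L^r(\D)},
\]
where \emph{$C$ does not depend on $h$}. Now let $h$ be a high power of a
function whose modulus is $1$ on $I$ and less than $1$ inside the disk. The
right-hand side is an area integral, so it is small. On $I$, the left-hand
side is $|f-\varphi|$. This is the whole argument; the details occupy Sections
\ref{sec:op}, \ref{sec:series} and \ref{sec:hardy}.

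The devices that we combine are known. Powers of a function with prescribed
boundary modulus are the quenching functions of Carleman and of Goluzin and
Krylov \cite{GK}, used by Patil \cite{Patil} to recover an $H^p$-function from
its values on $I$; see \cite{BLS} for the link with extremal problems.
Recovery formulas of Carleman type are given for generalized analytic
functions in \cite{Ish}, and for the Helmholtz equation in \cite{AB}.
Correcting a smooth function by solving a weighted $\db$-problem is a standard
method since H\"ormander \cite{Hor}, and conjugation by holomorphic
exponentials is familiar from the inverse conductivity problem \cite{AP}. The
substitution $f-\nu\overline f$ is, up to a factor, that of Bers and Nirenberg
\cite{BN}, also used in \cite{BLRR}. Our kernel is the simplest of the weighted
kernels of Berndtsson and Andersson \cite{BA}, and choosing a weight to make an
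integral operator contractive is Bielecki's idea \cite{Bie}. The contribution
of this note is to assemble these into a direct proof of density. We do not
reprove the results of \cite{BLRR} on the Dirichlet and Neumann problems, which
have their own interest, and our proofs use no result from that paper.

\section{Notations for function spaces}

We write $\D$ for the unit disk, $\T$ for the unit circle, $m$ for planar
Lebesgue measure, and $\partial=(\partial_x-i\partial_y)/2$,
$\db=(\partial_x+i\partial_y)/2$. The letter $\Omega$ denotes a bounded domain
in $\C$. Lebesgue and Sobolev spaces on $\Omega$ refer to $m$, while $L^p(I)$
refers to arclength when $I$ is a boundary set. A subscript $\R$ means that
functions are real-valued. For $I$ open in $\T$, the space $W^{1-1/p,p}(I)$
consists of the restrictions to $I$ of Sobolev traces of
$W^{1,p}(\D)$-functions, with the quotient norm.

We fix an exponent $r\in(2,\infty)$ and put $r'=r/(r-1)<2$. Two classical facts
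will be needed.
\begin{itemize}
\item[(A)] If $g\in L^r(\Omega)$, then
$T_0g(z):=\frac1\pi\int_\Omega\frac{g(\zeta)}{z-\zeta}\,dm(\zeta)$ is
continuous on $\C$, and $\db T_0g=g$ in $\Omega$ as distributions. Indeed,
$1/(\pi z)$ is a fundamental solution of $\db$ which lies in
$L^{r'}_{loc}(\C)$.
\item[(B)] (Fatou's theorem, \cite[Ch. I, Sec. 5]{Gar}.) A bounded holomorphic
function in $\D$ has non-tangential limits a.e. on $\T$. The Poisson integral
of $\chi\in L^\infty(\T)$ has non-tangential limit $\chi$ a.e. on $\T$.
\end{itemize}

\section{Definition of Hardy spaces}

\subsection{The equation}

Our standing assumption is
\begin{equation}\label{hyp}
\nu\in W^{1,r}_\R(\Omega),\qquad \|\nu\|_{L^\infty(\Omega)}\leq\kappa<1 .
\end{equation}
The Lipschitz coefficients of \cite{BLRR} satisfy \eqref{hyp} for every $r$.
When $\partial\Omega$ is $C^1$-smooth, $\nu$ is continuous on
$\overline\Omega$ by the Sobolev imbedding theorem.

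As in \cite{BLRR}, the distribution $\nu\,\overline{\partial f}$ is defined to
be $\db(\nu\overline f)-(\db\nu)\overline f$. Thus \eqref{CB} means that
$Lf=0$, where $L$ is the real linear operator
\begin{equation}\label{defL}
Lf:=\db\,(f-\nu\overline f)+(\db\nu)\,\overline f .
\end{equation}
For Lipschitz $\varphi$, Leibniz's rule gives
$L\varphi=\db\varphi-\nu\,\overline{\partial\varphi}\in L^\infty(\Omega)$.
The pointwise map $f\mapsto f-\nu\overline f$ is inverted by
$Rw:=(w+\nu\overline w)/(1-\nu^2)$, and we record that
\begin{equation}\label{R}
Rw-\nu\,\overline{Rw}=w,\qquad |Rw|\leq\frac{|w|}{1-\kappa}.
\end{equation}

\subsection{The classes $H^p_\nu$ and $B_\nu$}

The space $H^p_\nu(\D)$ consists of the distributional solutions of \eqref{CB}
in $\D$ for which
\[
\operatorname*{ess\,sup}_{0<\rho<1}\int_0^{2\pi}|f(\rho e^{i\theta})|^p\,d\theta
<\infty .
\]
Here $1<p<\infty$ if $\nu$ is Lipschitz \cite{BLRR}, and $r'<p<\infty$ under
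\eqref{hyp} \cite{BFL}. The trace $\tr f$ is the non-tangential limit of $f$.

We let $B_\nu(\D)$ be the space of bounded continuous solutions of \eqref{CB}
in $\D$ having non-tangential limits a.e. on $\T$. Plainly
$B_\nu(\D)\subset H^p_\nu(\D)$ for all such $p$. Our approximants will lie in
$B_\nu(\D)$, so the boundary behaviour of general $H^p_\nu$-functions plays no
role.

\section{Statement of the results}

\subsection{Solvability with a holomorphic weight}

\begin{proposition}\label{prop}
Let $\nu$ satisfy \eqref{hyp}. There is a constant $C$, depending only on
$\Omega$, $\nu$ and $r$, with the following property. Let $\varphi$ be Lipschitz
on $\overline\Omega$, and let $h$ be holomorphic in $\Omega$ with $h$ and $1/h$
bounded. Then there is $v\in C(\overline\Omega)$ such that
\begin{equation}\label{form}
f=\varphi+R(v/h)
\end{equation}
solves \eqref{CB} and satisfies
\begin{equation}\label{key}
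|h|\,|f-\varphi|\leq C\,\|h\,L\varphi\|_{L^r(\Omega)}\quad\mbox{in }\Omega .
\end{equation}
\end{proposition}

The proof is given in Section \ref{sec:series}.

\subsection{Density of traces}

\subsubsection{Density in Lebesgue spaces}

\begin{theorem}\label{main}
Let $\nu$ satisfy \eqref{hyp} in $\D$, and let $I\subset\T$ be a measurable set
whose complement in $\T$ has positive measure.
\begin{itemize}
\item[(a)] Each continuous function on $\T$ is a limit in $L^\infty(I)$ of
traces of functions in $B_\nu(\D)$.
\item[(b)] The space $(\tr B_\nu(\D))_{|I}$ is dense in $L^p(I)$ for
$1\leq p<\infty$. Hence so is $(\tr H^p_\nu(\D))_{|I}$ for $r'<p<\infty$, and
for all $1<p<\infty$ when $\nu$ is Lipschitz.
\end{itemize}
\end{theorem}

The last assertion is \cite[Thm 4.5.2.1]{BLRR}. Theorem \ref{main} is proven
in Section \ref{sec:hardy}, and carried over to Dini-smooth domains in Section
\ref{sec:dini}.

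\subsubsection{Density in Sobolev spaces}

The same construction yields the other density theorem of \cite{BLRR}.

\begin{theorem}\label{sob}
Let $1<p<\infty$, let $\nu\in W^{1,\infty}_\R(\D)$ satisfy
$\|\nu\|_{L^\infty(\D)}<1$, and let $I\subset\T$ be open with
$\overline I\neq\T$. Then each element of $W^{1-1/p,p}(I)$ is a limit in that
space of traces of $W^{1,p}(\D)$-solutions to \eqref{CB}.
\end{theorem}

\begin{remark}
In \cite[Thm 4.5.1.1]{BLRR}, it is assumed that $I\neq\T$ and that each function
in $W^{1,p}(I)$ extends to a function in $W^{1,p}(\T)$. As the extension must be
continuous, $I$ is then a finite union of arcs whose endpoints are all
distinct. So $\overline I\neq\T$, the usual definitions of $W^{1-1/p,p}(I)$
agree, and Theorem \ref{sob} applies.
\end{remark}

Theorem \ref{sob} is proven in Section \ref{sec:sob}. It is not used elsewhere.

\section{Proofs}

\subsection{Preliminaries on a weighted Cauchy operator}\label{sec:op}

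For $\tau>0$ and $g\in L^r(\Omega)$, put $E_\tau(z):=e^{-\tau|z|^2}$ and
\[
T_\tau g(z):=\frac1\pi\int_\Omega
\frac{e^{2\tau\overline\zeta(z-\zeta)}}{z-\zeta}\,g(\zeta)\,dm(\zeta),
\qquad z\in\C .
\]

\begin{lemma}\label{lem}
The function $T_\tau g$ is continuous on $\C$, and $\db T_\tau g=g$ in $\Omega$.
Moreover, for some $c_r$ depending only on $r$,
\begin{equation}\label{small}
\|E_\tau\,T_\tau g\|_{L^\infty(\C)}\leq\delta_\tau\,\|E_\tau\,g\|_{L^r(\Omega)},
\qquad \delta_\tau:=c_r\,\tau^{1/r-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The kernel $(e^{2\tau\overline\zeta(z-\zeta)}-1)/(z-\zeta)$ is smooth on
$\C\times\C$ and entire in $z$. Hence $T_\tau g-T_0g$ is entire, and the first
assertion follows from (A). Since
\[
2\re\bigl(\overline\zeta(z-\zeta)\bigr)=|z|^2-|\zeta|^2-|z-\zeta|^2,
\]
we have
\[
E_\tau(z)\,|T_\tau g(z)|\leq\int_\Omega
k_\tau(z-\zeta)\,E_\tau(\zeta)\,|g(\zeta)|\,dm(\zeta),
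\qquad k_\tau(z):=\frac{e^{-\tau|z|^2}}{\pi|z|}.
\]
As $r'<2$, the number $c_r:=\|k_1\|_{L^{r'}(\C)}$ is finite, and
$\|k_\tau\|_{L^{r'}(\C)}=\delta_\tau$ by scaling. H\"older's inequality gives
\eqref{small}.
\end{proof}

\subsection{Construction of solutions}\label{sec:series}

\begin{proof}[Proof of Proposition \ref{prop}]
Since $r>2$, we can fix $\tau$, depending only on $\nu$ and $r$, so large that
\begin{equation}\label{tau}
\delta_\tau\,\|\db\nu\|_{L^r(\Omega)}\leq(1-\kappa)/2 .
\end{equation}
We seek $f$ in the form \eqref{form} with $v=T_\tau g$ and $g\in L^r(\Omega)$.
By Lemma \ref{lem}, $v$ is continuous on $\overline\Omega$, and $\db(v/h)=g/h$
because $1/h$ is holomorphic. So \eqref{defL} and \eqref{R} give
\[
h\,Lf=h\,L\varphi+g+Ag,\qquad\mbox{where}\quad
Ag:=h\,(\db\nu)\,\overline{R\bigl((T_\tau g)/h\bigr)} .
\]
When we estimate $Ag$ by \eqref{R}, the factors $|h|$ and $1/|h|$ cancel:
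\[
|Ag|\leq\frac{|\db\nu|\,|T_\tau g|}{1-\kappa}.
\]
By \eqref{small} and \eqref{tau}, it follows that
$\|E_\tau Ag\|_{L^r(\Omega)}\leq\frac12\|E_\tau g\|_{L^r(\Omega)}$. The operator
$A$ is real linear, and $c\leq E_\tau\leq1$ on $\Omega$ with
$c=c(\Omega,\tau)>0$. Therefore the series
\[
g:=-\sum_{j=0}^\infty(-A)^j(h\,L\varphi)
\]
converges in $L^r(\Omega)$. Its sum satisfies $g+Ag=-h\,L\varphi$, that is,
$Lf=0$, and
\begin{equation}\label{estg}
\|E_\tau g\|_{L^r(\Omega)}\leq2\,\|h\,L\varphi\|_{L^r(\Omega)} .
\end{equation}
Finally, by \eqref{R}, \eqref{small} and \eqref{estg},
\[
|h|\,|f-\varphi|\leq\frac{|T_\tau g|}{1-\kappa}
\leq\frac{2\delta_\tau}{c\,(1-\kappa)}\,\|h\,L\varphi\|_{L^r(\Omega)}
\quad\mbox{in }\Omega. \qedhere
\]
\end{proof}

\subsection{Proofs of the density results}

\subsubsection{Density for Hardy traces}\label{sec:hardy}

\begin{proof}[Proof of Theorem \ref{main}]
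Polynomials in $z,\bar z$ are dense in $C(\T)$, and in $L^p(I)$ for
$1\leq p<\infty$. So it is enough to approximate such a polynomial $\varphi$ in
$L^\infty(I)$. Let $\chi$ be the characteristic function of $\T\setminus I$, and
set for $z\in\D$ and $n\geq1$
\begin{equation}\label{quench}
F(z):=\frac1{2\pi}\int_0^{2\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,
\chi(e^{i\theta})\,d\theta,\qquad \omega:=\re F,\qquad h_n:=e^{-nF}.
\end{equation}
Then $\omega$ is the Poisson integral of $\chi$. As $\T\setminus I$ has positive
measure, $0<\omega\leq1$ in $\D$. Since $|h_n|=e^{-n\omega}$, both $h_n$ and
$1/h_n$ are bounded, and $\|h_n\|_{L^r(\D)}\to0$ by dominated convergence.

Let $f_n=\varphi+R(v_n/h_n)$ be the solution given by Proposition \ref{prop}
for $h=h_n$. The functions $\varphi$, $\nu$, $v_n$ are continuous on
$\overline\D$, and $1/h_n$ has non-tangential limits a.e. by (B). Hence
$f_n\in B_\nu(\D)$. By \eqref{key},
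\begin{equation}\label{point}
|f_n-\varphi|\leq C\,e^{n\omega}\,\|L\varphi\|_{L^\infty(\D)}\,
\|h_n\|_{L^r(\D)}\quad\mbox{in }\D .
\end{equation}
By (B) again, $\omega$ has non-tangential limit $0$ a.e. on $I$. Consequently
\[
\|\tr f_n-\varphi\|_{L^\infty(I)}\leq
C\,\|L\varphi\|_{L^\infty(\D)}\,\|h_n\|_{L^r(\D)}\longrightarrow0 . \qedhere
\]
\end{proof}

\begin{remark}\label{rate}
The proof comes with a rate. The Poisson kernel is at least $(1-|z|)/2$, so
$\omega(z)\geq\omega(0)(1-|z|)/2$. Hence, for $k=0,1$,
\begin{equation}\label{decay}
\bigl\|(1-|z|)^k\,h_n\bigr\|_{L^r(\D)}\leq
\Bigl(2\pi\int_0^\infty t^{kr}e^{-nr\omega(0)t/2}\,dt\Bigr)^{1/r}
=O(n^{-k-1/r}).
\end{equation}
Thus the error on $I$ is $O(n^{-1/r})$, while $\|f_n\|_{L^\infty(\D)}=O(e^n)$ by
\eqref{point}.
\end{remark}

\subsubsection{Density for Sobolev traces}\label{sec:sob}

In this subsection only, we use the Calder\'on--Zygmund theorem, in the form
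that $T_0$ is bounded from $L^r(\D)$ to $W^{1,r}(\D)$ \cite[Ch. V]{Ahl}. The
same is then true of $T_\tau$, since $T_\tau-T_0$ has a smooth kernel. We also
recall that polynomials in $z,\bar z$ are dense in $W^{1,p}(\D)$, and that
multiplication by a Lipschitz function $a$ has norm at most
$C_p\|a\|_{W^{1,\infty}(\T)}$ on $W^{1-1/p,p}(\T)$.

\begin{proof}[Proof of Theorem \ref{sob}]
Take $r>\max(p,2)$. It is enough to approximate a polynomial $P$ in $z,\bar z$.
As $\nu$ is Lipschitz, so are $LP$ and
\[
b:=R(\bar z\,LP),\qquad \varphi:=P+(1-|z|^2)\,b .
\]
We have $\varphi=P$ on $\T$ and, by \eqref{defL} and \eqref{R},
\[
L\varphi=LP-z\,(b-\nu\overline b)+(1-|z|^2)Lb=(1-|z|^2)(LP+Lb).
\]
Hence $|L\varphi|\leq C(1-|z|)$ a.e. in $\D$.

Since $\overline I\neq\T$, there are smooth functions $\chi,\eta:\T\to[0,1]$
with disjoint supports such that $\chi\not\equiv0$ and $\eta=1$ on $I$. Define
$F$ and $h_n$ by \eqref{quench} with this $\chi$. The Taylor coefficients of $F$
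decrease rapidly, so $F$ is smooth on $\overline\D$. Also $|h_n|=1$ on the
support of $\eta$, whence $\|\eta/h_n\|_{W^{1,\infty}(\T)}=O(n)$.

Let $f_n=\varphi+R(v_n/h_n)$, with $v_n=T_\tau g_n$, be the solution constructed
in Section \ref{sec:series}. Estimate \eqref{decay} holds for the present
$\chi$ as well. Taking $k=1$ there and using \eqref{estg}, we get
\[
\|v_n\|_{W^{1,r}(\D)}\leq C\|g_n\|_{L^r(\D)}
\leq C'\|h_n\,L\varphi\|_{L^r(\D)}=O(n^{-1-1/r}).
\]
In particular $f_n\in W^{1,r}(\D)\subset W^{1,p}(\D)$. On $I$ we have
$f_n-P=R(\eta\,v_n/h_n)$, and $R$ has Lipschitz coefficients. Therefore
\[
\|\tr f_n-P\|_{W^{1-1/p,p}(I)}\leq
C\,\|\eta/h_n\|_{W^{1,\infty}(\T)}\,\|v_n\|_{W^{1,p}(\D)}=O(n^{-1/r}). \qedhere
\]
\end{proof}

\section{Density over Dini-smooth domains}\label{sec:dini}

Suppose now that $\partial\Omega$ consists of finitely many disjoint Jordan
curves, each having a parametrization whose derivative is Dini-continuous and
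nowhere zero. The space $H^p_\nu(\Omega)$ is defined in \cite[Sec. 6]{BLRR} by
conformal transplantation when $\Omega$ is simply connected, and in
\cite[Sec. 3]{BFL} by $L^p$ bounds on curves of bounded length tending to
$\partial\Omega$. With either definition it contains the space $B_\nu(\Omega)$
of bounded continuous solutions having non-tangential limits a.e.

Fatou's theorem holds on such domains with respect to arclength (see
\cite[Ch. 10]{Dur}, together with \cite[Thm 3.5]{Pom} for the regularity of
conformal maps). That is, bounded holomorphic functions have non-tangential
limits a.e., and the harmonic measure of a measurable set
$J\subset\partial\Omega$ tends non-tangentially a.e. to the characteristic
function of $J$.

\begin{theorem}\label{dini}
Theorem \ref{main} remains true with $\Omega$ and $\partial\Omega$ in place of
$\D$ and $\T$.
\end{theorem}

\begin{proof}
Let $\omega$ be the harmonic measure of $\partial\Omega\setminus I$. Then
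$0<\omega\leq1$ in $\Omega$, and $\omega$ has non-tangential limit $0$ a.e. on
$I$. Pick an interior point $a_j$ of each bounded component of
$\C\setminus\Omega$, if there are any. Choose real numbers $c_j$ such that the
harmonic conjugate of $\omega-\sum_jc_j\log|z-a_j|$ has no periods. Then
\[
\omega=\re F+\sum_jc_j\log|z-a_j|
\]
with $F$ holomorphic in $\Omega$ \cite{Axl}. The function
$h_n:=e^{-nF}\prod_j(z-a_j)^{-\lfloor nc_j\rfloor}$ is holomorphic in $\Omega$,
and
\[
|h_n|=e^{-n\omega}\prod_j|z-a_j|^{\,nc_j-\lfloor nc_j\rfloor}.
\]
The exponents lie in $[0,1)$, so the last product stays between two positive
constants independent of $n$ and of $z\in\Omega$. Thus $h_n$ and $1/h_n$ are
bounded, $\|h_n\|_{L^r(\Omega)}\to0$, and \eqref{key} gives \eqref{point} in
$\Omega$. Polynomials in $z,\bar z$ are dense in $C(\partial\Omega)$, so the
proof ends as in Section \ref{sec:hardy}.
\end{proof}

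For simply connected $\Omega$, this contains the extension of the $L^p$ density
theorem stated in \cite[Sec. 6]{BLRR}. For multiply connected $\Omega$, in
contrast with \cite[Thm 6]{BFL}, the set $I$ may meet every boundary component,
and it may contain all of them but one.

\section{Conclusion}

The density of traces rests on one estimate for the inhomogeneous equation,
namely \eqref{key}, whose constant is insensitive to the holomorphic weight.
The set $I$ enters only through the choice of that weight. The smoothness of
$\nu$ is used to ensure \eqref{tau} and the continuity of $\nu$ and $v$ up to
the boundary. Both points require $r>2$, so the argument as it stands does not
reach the critical case $r=2$, for which Hardy classes are studied in
\cite{BBC}.

\end{document}
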